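\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\rats}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\wcal}{\mathcal{W}}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sp}{Sp}

\title{A proof of the properness of the Coleman--Mazur eigencurve by modular units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that the eigencurve satisfies the valuative criterion for properness, for every prime and tame level. Earlier proofs use either $p$-adic Hodge theory in families, or analytic continuation far into the supersingular locus together with a spectral halo theorem. Ours treats all weights at once and needs only an arbitrarily small radius of overconvergence. From the residues of some modular units we construct a derivation of the field of $q$-expansions. Applying it to the equation $U_p^nf=a^nf$ shows that, in a family over a disc, every power of the eigenvalue $a$ divides the variation of the weight at the origin.
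\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Fix a prime $p$ and a positive integer $N$ prime to $p$. Let $\ecal$ be the eigencurve of tame level $N$ (\cite{cm,buz}), whose points are the overconvergent eigenforms of finite slope, and let $w:\ecal\to\wcal$ be its map to weight space. Coleman and Mazur asked whether a family of such eigenforms over a punctured disc can acquire infinite slope at the puncture. The answer is no.

\begin{thm}[Diao--Liu, Ye]
\label{thm:main}
Let $D$ be the closed unit disc over $\Cp$, or over a closed subfield of $\Cp$, and put $D^\times=D\setminus\{0\}$. If $h:D^\times\to\ecal$ is a morphism and $w\circ h$ extends to $\kappa:D\to\wcal$, then $h$ extends to a morphism $\tilde h:D\to\ecal$ with $w\circ\tilde h=\kappa$.
\end{thm}

Buzzard and Calegari \cite{bc} proved this for $p=2$ and $N=1$, and Calegari \cite{cal} proved it at integral weights. They show that finite slope forms continue farther into the supersingular locus than forms killed by $U_p$ can. Diao and Liu \cite{dl} treated all $p$, $N$ and weights by comparing crystalline and de Rham periods in families of Galois representations. Their discs are defined over finite extensions of $\rats_p$; see \cite[Remark 3.6]{hn} on this distinction. Zhu \cite{zhu} has recently extended their method to Hilbert eigenvarieties.

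Ye \cite{ye}, working over $\Cp$, returned to the strategy of Buzzard and Calegari. At analytic weights, that paper extends Pilloni's modular sheaves into the supersingular locus by computing valuations of Hodge--Tate maps. At the other weights it appeals to the spectral halo theorem of Ren and Zhao \cite{rz}.

The proof given here uses no Galois representations, no analytic continuation of eigenforms and no halo theorem. Besides the basic construction of $\ecal$, it has two classical inputs: the decomposition of a $p$-adic curve into discs and annuli, and a case of the Kolchin--Ostrowski theorem, whose short proof we include.

\subsection{Method of proof}

The Hecke eigenvalues along $h$ are bounded, so they extend over $D$. As in all the earlier proofs, the point is to show that the $U_p$-eigenvalue $a$ does not vanish at the origin. Put
\[
y=\frac{\Delta(q^p)}{\Delta(q)},\qquad u=\frac{\Delta(q)^p}{\Delta(q^p)}.
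\]
A suitable power of any overconvergent family over an affinoid has the form $u^\sigma g$, where $\sigma$ is a multiple of the logarithm of the weight and $g$ is overconvergent of weight $0$. This reduces the theorem to a statement about formal power series.

\begin{thm}[Proposition~\ref{prop:formal}]
Let $f=q+\sum_{m\ge2}a_m(t)q^m\in\Cp\ps{t,q}$ satisfy $U_pf=af$ with $0\ne a\in\Cp\ps{t}$. Suppose that $f^M=u^\sigma\sum_{j\ge0}g_jt^j$, where $M\ge1$, $\sigma\in\Cp\ps{t}$ is nonconstant, and the $g_j$ are modular functions with a common positive radius of overconvergence. Then $a(0)\ne0$.
\end{thm}

To see why, write the equation $U_p^nf=a^nf$ as
\begin{equation}
\label{eq:hecke}
\sum_{\zeta\in\mu_{p^n}}f(\zeta q)=p^na^nf(q^{p^n}).
\end{equation}
All the series $g_j(\zeta q)$ are functions on one connected affinoid $W$ in a modular curve of high level. The series $\log(u(\zeta q)/u(q))$ are in general multivalued on $W$: their differentials have integer residues $c(\zeta)$ on a suitable annulus. We construct a derivation which imitates monodromy around that annulus. It kills functions on $W$ and sends each logarithm to its residue. Applied to \eqref{eq:hecke}, it gives
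\[
(\sigma-\sigma(0))\sum_\zeta c(\zeta)f(\zeta q)\equiv0\pmod{a^n}.
\]
Some $q$-coefficient of the sum is a nonzero constant times $a^i$, with $i$ bounded independently of $n$. So every power of $a$ divides $\sigma-\sigma(0)$, and $a$ is a unit.

The closest earlier work is \cite{bc}. For $p=2$, it already uses the functions $y$ and $u$, the twist by a power of $u$, and the substitution $q\mapsto-q$, in order to compute explicit matrices. The passage from the boundary circle of $D$ to its center in Lemma~\ref{lem:twist} also comes from \cite{bc}. What we add is the derivation, and its application to high powers of $U_p$ on the whole formal family instead of to the limiting form alone.

\subsection{Organization}

Section~\ref{sec:units} concerns only modular curves. We record the properties of $y$ and $u$ in Section~\ref{sec:eta}, find the residues in Section~\ref{sec:res}, and construct the derivation in Section~\ref{sec:der}.

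Section~\ref{sec:proper} contains the proof of Theorem~\ref{thm:main}. We treat formal families in Section~\ref{sec:formal}, put overconvergent families into the required form in Section~\ref{sec:twist}, and extend $h$ in Section~\ref{sec:end}.

\section{Logarithms of modular units}
\label{sec:units}

In this section $N\ge5$, all curves are over $\Cp$, and $|p|=p^{-1}$. We fix an isomorphism $\mathbb{C}\cong\Cp$. Let $X$ be the complete modular curve of level $\Gamma_1(N)\cap\Gamma_0(p)$. Its noncuspidal points are elliptic curves $E$ with a tame level structure and a subgroup $C$ of order $p$. The cusp $\infty$, with parameter $q$, is given by the Tate curve with $C=\mu_p$. For $\phi\in1+q\Cp\ps{q}$, the expressions $\log\phi$ and $\phi^s=\exp(s\log\phi)$ denote formal series in $q$.

\subsection{Two eta quotients}
\label{sec:eta}

The function $y$ on $X$ vanishes at the cusps with $C=\mu_p$, has poles at the other cusps, and has no further zeros or poles. The form $u$ has weight $12(p-1)$ and vanishes only at the poles of $y$. Its $q$-expansion lies in $1+pq\ints\ps{q}$. We have
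\begin{equation}
\label{eq:identities}
\frac{u(q^p)}{u(q)}=\frac{y(q)^p}{y(q^p)},
\qquad
\prod_{\xi\in\mu_{p^i}}u(\xi q)=u(q^{p^i})^{p^i}.
\end{equation}
The first identity is immediate. The second holds because $q^m$ and $q^{pm}$ have the same coefficient in
\[
\log u=-24p\sum_{m\ge1}\Bigl(\sum_{d\mid m,\ p\nmid d}\frac1d\Bigr)q^m.
\]

\begin{lem}
\label{lem:y}
At a noncuspidal point of $X$:
\begin{enumerate}
\item $1\le|y|\le p^{12}$ if and only if $E$ has good reduction;
\item $|y|\le1$ if and only if $E$ has ordinary or multiplicative reduction and $C$ is its canonical subgroup.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi:E/C\to E$ be the dual of the quotient isogeny. For any nonzero invariant differential $\omega$ on $E$, we have $y=\Delta(E/C,\pi^*\omega)/\Delta(E,\omega)$.

If $E$ has good reduction, take $\omega$ to be a N\'eron differential. Then $\pi^*\omega$ is $\lambda$ times a N\'eron differential, where $|p|\le|\lambda|\le1$, and $|y|=|\lambda|^{-12}$. Moreover $|\lambda|=1$ exactly when $\pi$ is \'etale over $\ocal_{\Cp}$, that is, when $C$ is of multiplicative type.

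Otherwise $E$ is a Tate curve, with parameter $q_E$ say. Then $|y|=|q_E|^{p-1}<1$ if $C=\mu_p$, and $|y|=p^{12}|q_E|^{1/p-1}>p^{12}$ if $C\ne\mu_p$.
\end{proof}

The letter $r$ will always denote an element of $p^{\rats}$ with $1<r<p^{12}$. Let $X_r$ be the affinoid $\{|y|\le r\}$ in $X$. By the lemma, $\{|y|\le1\}$ is the canonical ordinary locus. By the maximum principle, every strict neighborhood of this locus contains some $X_r$. Thus every overconvergent modular function is defined on some $X_r$.

\subsection{Residues on an annulus}
\label{sec:res}

For the rest of Section~\ref{sec:units}, fix $r$, an integer $k$ such that
\begin{equation}
\label{eq:k}
r^{p^k}>p^{12},
\end{equation}
and an integer $n>k$. Let $Z=X_1(Np^{2n})$. For $j\in\ints$, conjugation by $\left(\begin{smallmatrix}1&j/p^n\\0&1\end{smallmatrix}\right)$ carries $\Gamma_1(Np^{2n})$ into $\Gamma_1(Np^n)$. So the maps $\tau\mapsto p^i(\tau+j/p^n)$ of the upper half plane induce finite morphisms
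\[
\pi_{\zeta,i}:Z\to X\qquad(\zeta\in\mu_{p^n},\ 0\le i\le k)
\]
which send $\infty$ to $\infty$ and act on expansions by $q\mapsto(\zeta q)^{p^i}$. The images of a noncuspidal point under these maps have isogenous elliptic curves.

Let $W$ be the connected component containing $\infty$ of the affinoid
\[
\bigcap_{\zeta\in\mu_{p^n}}\pi_{\zeta,0}^{-1}(X_r)=\{|y(\zeta q)|\le r\text{ for all }\zeta\in\mu_{p^n}\}\subset Z.
\]
Since $W$ is smooth and connected, expansion at $\infty$ embeds the fraction field $K$ of $\ocal(W)$ in $L=\Cp(\!(q)\!)$. By construction,
\begin{equation}
\label{eq:inK}
g(\zeta q)\in K\qquad\text{for all }g\in\ocal(X_r)\text{ and }\zeta\in\mu_{p^n}.
\end{equation}
Put
\[
u_\zeta=\frac{u(\zeta q)}{u(q)},\qquad \ell_\zeta=\log u_\zeta\in L.
\]
Each $u_\zeta$ is a rational function on $Z$ with value $1$ at $\infty$. Its zeros and poles are among the poles of $y(\zeta q)$ and $y(q)$, so it is a unit on $W$.

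\begin{lem}
\label{lem:nonconstant}
There are $\zeta\in\mu_{p^n}$ and $\xi\in\mu_{p^k}$ such that $|u_{\zeta\xi}/u_\zeta|$ is not constant on $W$.
\end{lem}

\begin{proof}
The affinoid $\bigcap_\zeta\{|y(\zeta q)|\le r\}$ and the affinoids $\{|y(\zeta q)|\ge r\}$ form an admissible cover of $Z$. As $Z$ is connected and $W\ne Z$, one of the latter meets $W$. So there are $\zeta$ and $x\in W$ such that $|y(\zeta q)|=r$ at $x$. In particular $x$ is not a cusp. Put $y_i=y(\pi_{\zeta,i}(x))$, so that $|y_0|=r$. Good reduction is invariant under isogeny, so Lemma~\ref{lem:y} gives $|y_k|\le p^{12}$.

Suppose that $|u_{\zeta\xi}/u_\zeta|$ is constant for every $\xi\in\mu_{p^k}$. Evaluation at $\infty$ shows that the constant is $1$. By the second identity in \eqref{eq:identities},
\[
\left(\frac{u((\zeta q)^{p^i})}{u(\zeta q)}\right)^{p^i}=\prod_{\xi\in\mu_{p^i}}\frac{u_{\zeta\xi}}{u_\zeta}
\]
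has absolute value $1$ at $x$ for $0\le i\le k$. The first identity then gives $|y_{i+1}|=|y_i|^p$ for $i<k$. Hence $|y_k|=r^{p^k}>p^{12}$, a contradiction.
\end{proof}

\begin{prop}
\label{prop:res}
There is a function $c:\mu_{p^n}\to\ints$ with the following properties.
\begin{enumerate}
\item If $\lambda_\zeta\in\Cp$ and $\sum_\zeta\lambda_\zeta\ell_\zeta\in K$, then $\sum_\zeta\lambda_\zeta c(\zeta)=0$.
\item For some $i$ with $0\le i<k$, we have $\sum_\zeta c(\zeta)\zeta^{p^i}\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
We view $Z$ as a Berkovich curve and use semistable reduction in the following standard form (\cite[Sections 3--4]{bpr}). Every finite set of type 2 points lies in a nonempty finite set $V$ of such points whose complement is a disjoint union of open discs and open annuli. Choose $V$ to contain the boundary of $W$. Then each of these discs and annuli is contained in $W$ or disjoint from it, and each has a limit point in $V$.

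A unit $\phi$ on an open disc has constant absolute value. On an open annulus $A$ with coordinate $z$, it has the form $\alpha z^\nu(1+\epsilon)$ with $\alpha\in\Cp^\times$, $\nu\in\ints$ and $|\epsilon|<1$ pointwise. Thus $\res_A(d\phi/\phi)=\nu$, and $|\phi|$ is constant on $A$ if $\nu=0$.

Let $\phi$ be the unit on $W$ given by Lemma~\ref{lem:nonconstant}. If $\nu$ were $0$ on all our annuli in $W$, then $|\phi|$ would take only the finitely many values it takes on $V\cap W$. It would then be constant, since $W$ is connected. So there is an annulus $A\subset W$ with $\res_A(d\phi/\phi)\ne0$. Define
\[
c(\zeta)=\res_A(du_\zeta/u_\zeta)\in\ints.
\]
By the choice of $\phi$ and $A$, the function $c$ is not invariant under $\mu_{p^k}$.

If $b=\sum\lambda_\zeta\ell_\zeta$ lies in $K$, then $db=\sum\lambda_\zeta\,du_\zeta/u_\zeta$ on $W$, because the two sides have the same $q$-expansion. The right side has no poles, so neither does $b$, and $\res_A(db)=0$. This proves Part 1.

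For Part 2, put $\hat c(m)=\sum_\zeta c(\zeta)\zeta^m$. Since $c$ has integer values, $\hat c(dm)$ is conjugate to $\hat c(m)$ over $\rats$ whenever $p\nmid d$. So if $\hat c(p^i)=0$ for all $i<k$, then $\hat c$ is supported on the multiples of $p^k$. By Fourier inversion $c$ is then invariant under $\mu_{p^k}$, which is false.
\end{proof}

\subsection{A derivation on $q$-expansions}
\label{sec:der}

The next lemma is a case of the theorem of Ostrowski \cite{ost} and Kolchin \cite{kol}. Write $x'=dx/dy$ for $x\in L$. This derivation has field of constants $\Cp$. It preserves $K$, because $y$ is a nonconstant function on the curve $W$.

\begin{lem}[Kolchin--Ostrowski]
\label{lem:ko}
Let $K_1\subset L$ be generated over $K$ by finitely many elements $e\ne0$ with $e'/e\in K$. Let $x_1,\dots,x_m\in L$ satisfy $x_i'\in K$ and be $\Cp$-linearly independent modulo $K$. Then they are algebraically independent over $K_1$.
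\end{lem}

\begin{proof}
We first show that if $x\in K_1$ and $x'\in K$, then $x\in K$. Removing one generator at a time, we may assume $K_1=K(e)$. If $e$ is algebraic, then differentiation commutes with the trace. So $x-\Tr(x)/[K_1:K]$ is a constant, and $x\in K$. If $e$ is transcendental, the same argument for $K(e)/K(e^j)$ gives $x\in\bigcap_{j\ge1}K(e^j)=K$.

Now extend differentiation on $K_1$ to a derivation $\delta$ of $K_1[T_1,\dots,T_m]$ by $\delta T_i=x_i'$. It preserves the ideal of relations among the $x_i$ and commutes with each $\partial/\partial T_i$. Suppose that there is a nonzero relation. Choose a monic one, $P$, with smallest leading monomial in the degree-lexicographic order. Then $\delta P$ involves only smaller monomials, so $\delta P=0$. Some iterated partial derivative $Q=\sum\lambda_iT_i+b$ of $P$ has degree exactly $1$, and $\delta Q=0$. This says that the $\lambda_i$ and $\sum\lambda_ix_i+b$ are constants. So $\sum\lambda_ix_i$ lies in $K_1$, and hence in $K$ by the first paragraph. This contradicts linear independence.
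\end{proof}

\begin{prop}
\label{prop:der}
For every $s\in\Cp$ there is a derivation $\partial:L\to L$ which vanishes on $K$ and satisfies
\[
\partial(u_\zeta^s)=0,\qquad\partial\ell_\zeta=c(\zeta)\qquad\text{for all }\zeta\in\mu_{p^n}.
\]
\end{prop}

\begin{proof}
Both $\ell_\zeta'=u_\zeta'/u_\zeta$ and $(u_\zeta^s)'/u_\zeta^s=s\ell_\zeta'$ lie in $K$. Let $K_1$ be generated over $K$ by the $u_\zeta^s$. Choose $I\subset\mu_{p^n}$ maximal such that the $\ell_\zeta$ with $\zeta\in I$ are $\Cp$-linearly independent modulo $K$. By Lemma~\ref{lem:ko}, they belong to a transcendence basis of $L/K_1$. In characteristic $0$ a derivation may be prescribed freely on a transcendence basis, so there is a $K_1$-derivation $\partial$ of $L$ with $\partial\ell_\zeta=c(\zeta)$ for $\zeta\in I$.

Any other $\ell_\xi$ lies in $\sum_{\zeta\in I}\lambda_\zeta\ell_\zeta+K$ for some $\lambda_\zeta\in\Cp$. Then $\partial\ell_\xi=\sum_{\zeta\in I}\lambda_\zeta c(\zeta)=c(\xi)$, by Part 1 of Proposition~\ref{prop:res}.
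\end{proof}

The derivation $\partial$ is purely algebraic; no continuity is asserted or needed.

\section{Properness}
\label{sec:proper}

\subsection{The eigenvalue of a formal family}
\label{sec:formal}

\begin{prop}
\label{prop:formal}
Let $f=\sum_{m\ge1}a_mq^m$ with $a_m\in\Cp\ps{t}$ and $a_1=1$. Suppose that $a_{pm}=a\,a_m$ for all $m$, where $0\ne a\in\Cp\ps{t}$. Suppose also that
\[
f^M=u^\sigma g,\qquad g=\sum_{j\ge0}g_j(q)t^j,
\]
where $M\ge1$, $\sigma\in\Cp\ps{t}$ is nonconstant, and all the $g_j$ lie in $\ocal(X_r)$ for a single $r$. Then $a(0)\ne0$.
\end{prop}

\begin{proof}
Choose $k$ as in \eqref{eq:k}, and let $n>k$. Put $s=\sigma(0)$, and take $c$ and $\partial$ from Propositions~\ref{prop:res} and~\ref{prop:der}. Applying $\partial$ to the coefficient of each power of $t$ gives a $\Cp\ps{t}$-linear derivation of $L\ps{t}$. Since $a_1=1$, both $f$ and $g$ are units in this ring.

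Put $F_\zeta=f(\zeta q)/f(q)$ for $\zeta\in\mu_{p^n}$. Then
\[
F_\zeta^M=u_\zeta^s\cdot\frac{g(\zeta q)}{g(q)}\cdot\exp\bigl((\sigma-s)\ell_\zeta\bigr).
\]
The derivation $\partial$ kills the first factor by construction, and the second by \eqref{eq:inK}. As $t$ divides $\sigma-s$, each $t$-coefficient of the third factor is a polynomial in $\ell_\zeta$ over $\Cp$, so the chain rule applies to it. Taking logarithmic derivatives, we get
\[
M\,\partial F_\zeta=(\sigma-s)\,c(\zeta)\,F_\zeta.
\]
By \eqref{eq:hecke}, $\sum_\zeta F_\zeta$ lies in the ideal $a^nL\ps{t}$, which $\partial$ preserves. Apply $\partial$ and multiply by $Mf$ to obtain
\[
(\sigma-s)\sum_\zeta c(\zeta)f(\zeta q)\in a^nL\ps{t}.
\]
Take the coefficient of $q^{p^i}$, with $i<k$ as in Part 2 of Proposition~\ref{prop:res}:
\[
(\sigma-s)\,a^i\sum_\zeta c(\zeta)\zeta^{p^i}\in a^n\Cp\ps{t}.
\]
The sum is a nonzero constant and $a\ne0$, so $a^{n-k}$ divides $\sigma-s$ in $\Cp\ps{t}$. Since $n$ is arbitrary and $\sigma-s\ne0$, it follows that $a$ is a unit.
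\end{proof}

\subsection{Twisting to weight zero}
\label{sec:twist}

We recall the definition of an overconvergent family in the form given by Pilloni \cite{pil}; see also \cite{ais}. Keep $N\ge5$. For small rational $v>0$, let $X(v)$ be the locus in $X_1(N)$ where the Hasse invariant has valuation at most $v$. The canonical subgroup identifies it with a strict neighborhood of the canonical ordinary locus in $X$.

For $m\ge1$ and $v$ small enough, there is a quasi-compact rigid space $\fcal_m(v)$ of triples $(x,P,\omega)$. Here $x\in X(v)$, $P$ generates the Cartier dual of the canonical subgroup $H$ of order $p^m$ at $x$, and $\omega$ is an integral invariant differential with $\omega|_H=P^*(dz/z)$. Let $S$ be a reduced affinoid and $\kappa:\ints_p^\times\to\ocal(S)^\times$ a continuous character. An \emph{overconvergent family of weight $\kappa$} is an analytic function $F$ on $\fcal_m(v)\times S$, for some large $m$ and small $v>0$, such that
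\[
F(x,\lambda P,\lambda\omega)=\kappa(\lambda)^{-1}F(x,P,\omega)\qquad(\lambda\in\ints_p^\times).
\]
Its $q$-expansion is its value on the Tate curve with $\omega=dz/z$. The families of trivial weight are the functions on $X(v)\times S$.

\begin{lem}
\label{lem:twist}
Let $D=\Sp\Cp\langle t\rangle$, let $S\subset D$ be the circle $|t|=1$, and let $\kappa:D\to\wcal$ be a nonconstant weight. Suppose that $f\in\ocal(D)\ps{q}$ restricts on $S$ to the $q$-expansion of an overconvergent family of weight $\kappa$. Then
\[
f^M=u^\sigma\sum_{j\ge0}g_j(q)t^j
\]
for some $M\ge1$, some nonconstant $\sigma\in\ocal(D)$, some $r$, and some $g_j\in\ocal(X_r)$.
\end{lem}

\begin{proof}
Put $d=12(p-1)$. Write $\ints_p^\times=\mu\times\gamma^{\ints_p}$, where the torsion subgroup $\mu$ is killed by $d$. Let $M$ be $d$ times a large power of $p$. Then $\kappa(\gamma)^M$ is as close to $1$ in $\ocal(D)$ as we wish, so we may assume that
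\[
\sigma=\frac{\log(\kappa(\gamma)^M)}{\log(\gamma^d)}
\]
satisfies $|\sigma|\le p^{-2}$ on $D$ and that $\kappa(\lambda)^M=\exp(\sigma\log(\lambda^d))$ for all $\lambda\in\ints_p^\times$. If $\sigma$ were constant, then $\kappa^M$, and hence $\kappa$, would be constant.

Using the canonical subgroup, regard $u$ as a function of weight $d$ on the space $\fcal_m(v)$ over which $f|_S$ is defined. By the $q$-expansion principle, $u$ is congruent modulo $p$ on the ordinary locus to the twelfth power of the Hasse invariant. The Hasse invariant takes the value $1$ on a differential restricting to $dz/z$ on $\mu_p$. So $|u-1|\le p^{-1}$ on the ordinary part of $\fcal_m(v)$. The locus $|u-1|\ge p^{-1/2}$ is therefore quasi-compact and supersingular. By the maximum principle, it is empty once $v>0$ is small enough.

Now $|\log u|\le1$ on $\fcal_m(v)$. Hence $\exp(\sigma\log u)$ converges on $\fcal_m(v)\times S$ to an invertible family of weight $\kappa^M$, whose $q$-expansion is $u^\sigma$. Thus $f^Mu^{-\sigma}$ is a family of trivial weight over $S$. For some $r$ it restricts to an element $\sum_{j\in\ints}g_jt^j$ of
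\[
\ocal(X_r\times S)=\ocal(X_r)\langle t,t^{-1}\rangle.
\]
Its $q$-expansion has coefficients in $\ocal(D)$, so $g_j(q)=0$ for $j<0$.
\end{proof}

\subsection{Extending over the origin}
\label{sec:end}

Let $N$ be arbitrary again, and let $a_m\in\ocal(\ecal)$ be the eigenvalue of the $m$th Hecke operator. Thus $a_1=1$ and $a_{pm}=a_pa_m$. We use three standard facts from the construction of the eigencurve (\cite[Part B]{col}, \cite{cm}, \cite{buz}, \cite{pil}).
\begin{enumerate}
\item[(E1)] The map $(w,a_p):\ecal\to\wcal\times\Gm$ is finite. On each fiber of $w$, the values of $a_p$ are eigenvalues of a compact operator, so they form a countable set.
\item[(E2)] We have $|a_m|\le1$ on $\ecal$ for all $m$.
\item[(E3)] If $S\to\ecal$ is a morphism from a reduced affinoid on which $|a_p|<1$, then $\sum_{m\ge1}a_mq^m\in\ocal(S)\ps{q}$ is the $q$-expansion of an overconvergent family whose weight is the composite $S\to\wcal$.
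\end{enumerate}
Fact (E3) is the usual duality between cusp forms and their Hecke algebra, together with the fact that the Eisenstein components of $\ecal$ are ordinary.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A bounded analytic function on $D^\times$ has no negative terms in its Laurent series, so it extends to $D$. By (E2), the pullbacks of the $a_m$ therefore define a series $f=\sum_{m\ge1}a_mq^m\in\ocal(D)\ps{q}$. Put $a=a_p\in\ocal(D)$. It has no zeros on $D^\times$.

We claim that $a(0)\ne0$. To check this, we may extend scalars to $\Cp$ and shrink $D$. Suppose that $a(0)=0$, and shrink and rescale $D$ so that $|a|<1$ on it. The function $a$ is nonconstant, so it takes uncountably many values. By (E1), $\kappa$ is nonconstant too. By (E3), the restriction of $f$ to $|t|=1$ is an overconvergent family of weight $\kappa$. It remains one if we replace $N$ by a multiple prime to $p$, so for this step we may assume $N\ge5$. Lemma~\ref{lem:twist} and Proposition~\ref{prop:formal} now give $a(0)\ne0$. This contradiction proves the claim.

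Return to the original disc and base field. By the claim, $(\kappa,a)$ is a morphism $D\to\wcal\times\Gm$. By (E1), the pullback of $\ecal$ along it is $\Sp B$ for a finite $\ocal(D)$-algebra $B$. The map $h$ gives an $\ocal(D)$-algebra homomorphism $B\to\ocal(D^\times)$. Each element of its image is integral over $\ocal(D)$, hence bounded, and so lies in $\ocal(D)$. We obtain a section $D\to\Sp B$, and its composite with $\Sp B\to\ecal$ is the required morphism $\tilde h$.
\end{proof}

\end{document}
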